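# Adaptive Menu-Choice Experiments: Identifying a Type with Few Questions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner who must learn a subject's preference type, and nothing else, may offer only menus whose choices the type determines. If he fixes the menus in advance, he must offer every menu of a unique irreducible experiment. We let him select each menu after seeing the earlier choices. Consider any experiment with $n$ alternatives and $m$ menus, and ignore powers of $\log n$ and $\log m$. Then $n/\varepsilon$ questions predict the choice from every menu, apart from confusions among $\varepsilon n$ alternatives in expectation. This rate is optimal. The type is identified exactly with $kn+k^{1/4}n^{5/4}$ questions, where $k$ is the width of the revealed preference order. This rate is optimal for $k\ge n^{1/3}$. Earlier subquadratic bounds, from the theory of generalized sorting, cover only two-element menus. The exact experiment can be made incentive compatible with acts.

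## 1. Introduction

A planner is entitled to part of a subject's ranking of $n$ alternatives, her *type*, and to nothing more. How many choices must she make before he knows it?

Azrieli, Chambers and Healy (2021) show that types can be elicited with statewise incentives exactly when they are defined by the choices from some family of menus, called an experiment. Kumar (2026) characterizes these type spaces. For each one he constructs an irreducible experiment that is contained in every identifying experiment. This settles the design of fixed questionnaires, but the best questionnaire can be very long. For example, the $\binom ns$ menus of size $s$ form an irreducible experiment.

We allow the planner to adapt. He still offers only menus from the experiment, so he learns nothing beyond the type. Skipping answers that follow by transitivity reduces the number of questions to $\binom n2$, and some types require a constant fraction of that number. We show that far fewer questions suffice if either a few alternatives may be confused or the type comes close to determining the ranking.

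Theorem 4.1 applies to every experiment and every preference. With a number of questions nearly linear in $n$, the planner announces a type that predicts the choice from every menu, except that it may confuse members of a small set of alternatives with one another. The number of menus enters only through its logarithm.

Theorem 4.2 removes the errors. Its cost depends on the largest number $k$ of alternatives that the subject's type leaves pairwise unranked. If the experiment reveals her whole ranking and its menus have bounded size, about $n^{5/4}$ questions suffice.

The difficulty comes from menus with three or more alternatives. Offering $\{x,y,z\}$ compares $x$ with $y$ only if one of them beats $z$. The comparisons available to the planner therefore depend on the preference he is trying to learn. We avoid tracking comparisons and work directly with the family of menus that remain undecided for each alternative. A small random sample of this family, combined with information borrowed from other alternatives, decides half of it.

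Our results fall short in three respects. We do not know whether $n^{5/4}$ can be lowered to $n$, as it can for two-element menus. The bounds become trivial when $\log m$ is a large enough power of $n$. We count questions and make no claim about computing time.

### 1.1 Related literature

The model is that of Azrieli, Chambers and Healy (2021) and Kumar (2026). Healy and Leo (2026) study the smallest fixed experiments that determine a type when additional information may be revealed. Johnson et al. (2021) discuss the incentive problems of adaptive designs.

When every menu is a pair and $k=1$, exact identification is the *generalized sorting* problem. Huang, Kannan and Khanna (2011) gave a bound of about $n^{3/2}$. Kuszmaul and Narayanan (2021) improved it for sparse graphs, and Jiang et al. (2023) extended it to about $kn+n^{3/2}$ for width $k$. Behnezhad and Ferrante (2026) reached about $n^{4/3}$. Daliri and Mackey (2026) obtain the optimal $O(n\log n)$, improving an $O(n\log^4n)$ bound that they credit to Khanna and coauthors. For pairs and $k=1$, these last two bounds are stronger than Theorem 4.2. Our contribution concerns larger menus. We know of no earlier subquadratic bound that covers every experiment with three-element menus.

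We take from this literature the strategy of first predicting the answers and then correcting them. Letting an alternative wait on randomly drawn superiors is an idea of Lu et al. (2021). The use of the centroid of the order polytope follows Kahn and Linial (1991). We also use sample compression (Littlestone and Warmuth, 1986), sampling arguments in the manner of Clarkson (1995), and the halving algorithm (Littlestone, 1988).

### 1.2 Organization of the paper

Section 2 sets out the model and Section 3 gives three examples. Section 4 states the theorems and the lower bounds. Section 5 treats incentives and small menus. The longer proofs are in the Appendix.

## 2. The Model

Let $X$ be a set of $n\ge3$ alternatives. A *preference* $P$ is a linear order on $X$. A *menu* is a set $M\subseteq X$ with $|M|\ge2$, and $\operatorname{dom}_P(M)$ is its best element under $P$.

Fix a nonempty family $\mathcal M$ of $m$ menus, the *experiment*. Let $\mathcal M_x$ be the family of its menus that contain $x$. Put
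$$\lambda=\lfloor\log_2m\rfloor+1,$$
so that $m<2^\lambda$ and $\lambda\le n$. Two preferences have the same *type* if they make the same choice from every menu of $\mathcal M$. We write $t(P)$ for the type of $P$. The identifiable type spaces, other than the one with a single type, are those that arise in this way.

**Definition 2.1.** An *adaptive experiment* on $\mathcal M$ is a randomized procedure that asks for the subject's choices from menus of $\mathcal M$, one at a time, and then announces a type. It is *exact* if it always announces $t(P)$.

Expectations are over the planner's randomization, with $P$ fixed and arbitrary.

The *record* of $x$ is
$$R_P(x)=\{M\in\mathcal M:\operatorname{dom}_P(M)=x\}.$$
It depends only on the type, so we also write $R_t(x)$. The *distance* between two types is
$$\Delta(t,t')=|\{x\in X:R_t(x)\ne R_{t'}(x)\}|.$$
If $t$ and $t'$ choose differently from a menu, both of their choices are among these $\Delta(t,t')$ alternatives.

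The *revealed order* $\succ_P$ is the transitive closure of the relations $\operatorname{dom}_P(M)\succ_Py$, for $M\in\mathcal M$ and all other $y\in M$. The type $t(P)$ consists of its linear extensions. The *width* of $P$ is the largest size of a set of alternatives that are pairwise incomparable under $\succ_P$. The width is one exactly when the experiment reveals the whole ranking.

### 2.1 Preliminary observations

**Observation 2.1.** *The record of any $x$ can be found with at most $n-1$ questions.*

*Proof.* Start with $K=J=\emptyset$. While some $M\in\mathcal M_x$ avoids $K$ and is not contained in $J\cup\{x\}$, ask it. If $x$ is chosen, add $M\setminus\{x\}$ to $J$. Otherwise add the chosen alternative to $K$. The set $K$ lies above $x$, the set $J$ lies below $x$, and each question enlarges one of them. At the end, the record consists of the menus of $\mathcal M_x$ contained in $J\cup\{x\}$. ∎

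We call this procedure an *audit* of $x$.

**Observation 2.2.** *At most $n^j$ types lie at distance $j$ from a given type $\hat t$.*

*Proof.* Given such a type $t$, list the $j$ alternatives whose records differ, in the order of some preference of type $t$. We show that the list determines $t$. If $\hat t$ chooses an unlisted alternative from $M$, then $t$ chooses the same one. Otherwise $t$ chooses a listed alternative, which must be the first listed member of $M$. ∎

**Observation 2.3.** *An adaptive experiment that skips every question whose answer follows by transitivity asks at most $\binom n2$ questions.*

Indeed, each remaining answer ranks at least one new pair.

## 3. Examples Illustrating the Main Results

**Example 3.1 (one reversed pair).** Let $A$ and $B$ be disjoint sets of size $h$. The menus are the pairs with one member in each. For some unknown $a\in A$ and $b\in B$, the subject ranks $A\setminus\{a\}$ first, then $b$, then $a$, then the rest of $B$. The member of $A$ is chosen from every menu except $\{a,b\}$.

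Finding this menu takes order $h^2$ questions. Yet a planner who overlooks it gets only two records wrong. The example shows why exact identification must depend on the width, and why approximate identification can be cheaper.

**Example 3.2 (hidden comparisons).** Take a graph on $X\setminus\{z\}$, and add $z$ to each edge to form a menu. If $z$ is ranked first, every answer is $z$. If $z$ is ranked last, every edge is compared. In intermediate cases, an edge is compared only if it has an endpoint above $z$.

In a general experiment, different alternatives play the role of $z$ in different menus, and they are compared themselves. There is then no known graph on which to run a sorting algorithm.

**Example 3.3 (borrowing).** Suppose that many different alternatives beat $x$ in the menus containing it. A few sampled menus reveal only a few of them. Now suppose that the planner has also sampled menus for some alternatives above $x$. Whatever beat those alternatives is above $x$ as well. Hence $x$ loses every menu containing such a winner, and these menus need not be asked.

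The planner does not know which alternatives are above $x$. Our rule keeps a short list of alternatives and borrows from the shortest initial segment that accounts for nearly all of the winners sampled for $x$. Borrowing only this much is safe for most $x$. It also decides at least half of the menus of $x$, once a symmetric rule has handled those that $x$ wins.

## 4. The Main Results

All implied constants are absolute.

**Theorem 4.1 (approximate identification).** *For every experiment $\mathcal M$ and every $\varepsilon\in[1/n,1]$, there is an adaptive experiment on $\mathcal M$ with the following property. At every preference $P$, it asks*
$$O\!\left(\frac{\lambda^2\,n\log^4n}{\varepsilon}\right)$$
*questions in expectation and announces a type $\hat t$ with $\mathbb E\,\Delta(\hat t,t(P))\le\varepsilon n$.*

**Theorem 4.2 (exact identification).** *For every experiment $\mathcal M$, there is an exact adaptive experiment on $\mathcal M$ that, at every preference of width $k$, asks*
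$$O\!\left(\lambda kn\log n+\lambda^{5/4}k^{1/4}n^{5/4}\log^4n\right)$$
*questions in expectation. The planner need not know $k$.*

The proofs are in Appendices A.1 and A.2.

For Theorem 4.1, we begin with the audit, which finds a record at cost $n$, and repeatedly halve this cost. At each stage the current routine is run on a random set of alternatives. Their records are used to build the lists of Example 3.3. The lists are short, so their success on the random set carries over to almost all alternatives.

For Theorem 4.2, we verify the approximate type from the top down. Each error that surfaces leads, with a small probability, to an audit. By Observation 2.2, little information is missing. The audits therefore either reveal much of it or show that few further errors can surface.

The next proposition, proved in Appendix A.3, gives lower bounds.

**Proposition 4.1.**

1. *For $1/n\le\varepsilon\le1/32$, there is an experiment with two-element menus on which the accuracy of Theorem 4.1 requires $\Omega(n/\varepsilon)$ expected questions at some preference.*
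2. *For $1\le k\le n/2$, there are an experiment with two-element menus and a preference of width $k$ at which every exact adaptive experiment asks at least $kn/2$ questions.*

Thus, up to powers of $\lambda$ and $\log n$, Theorem 4.1 is optimal in the worst case, and so is Theorem 4.2 when $k\ge n^{1/3}$.

## 5. Applications

### 5.1 Elicitation with acts

If the planner rewards one of the questions actually asked, the subject may gain by steering him toward attractive menus. Exact identification lets him avoid this, because he can reward any menu of $\mathcal M$.

Run an exact adaptive experiment, skipping implied questions. Allow the subject any answer that, together with her earlier answers, is consistent with some preference. A *state* consists of the planner's coin tosses and a menu $M\in\mathcal M$. In that state she receives the announced type's choice from $M$. This is the reward rule of Azrieli, Chambers and Healy (2021), applied to the inferred choices.

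**Proposition 5.1.** *Truthful answers give a weakly better reward than any other strategy in every state. If a strategy leads to a false announcement for some coin tosses, truthful answers are strictly better in some state. Under truthful answers, the distribution of the transcript depends on $P$ only through $t(P)$.*

*Proof.* Fix the coin tosses. The subject gives finitely many answers by Observation 2.3, and they are the truthful answers of some $P'$. The announcement is therefore $t(P')$ and her reward is $\operatorname{dom}_{P'}(M)$. Truthful answers would give $\operatorname{dom}_P(M)$, her favorite element of $M$. If $t(P')\neq t(P)$, the two rewards differ for some $M$. The last assertion holds because only menus of $\mathcal M$ are asked. ∎

### 5.2 Small menus

If all menus have at most $s$ elements, then $m\le n^s$ and $\lambda\le s\log_2n+1$. Theorems 4.1 and 4.2 give the following.

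**Corollary 5.1.** *Fix $s$ and $\varepsilon>0$. Consider an identifiable type space whose irreducible experiment has menus of size at most $s$. Without revealing anything beyond the type, the planner can find it to within expected distance $\varepsilon n$ using $n(\log n)^{O(1)}$ expected questions. A subject whose type determines her ranking is identified exactly, with truthful incentives, using $n^{5/4}(\log n)^{O(1)}$ expected questions.*

By Kumar's theorem, a fixed identifying questionnaire must contain the whole irreducible experiment, which can have $\binom ns$ menus.

## Appendix

Throughout, $P$ is fixed, $R(x)=R_P(x)$, and $\kappa=\lceil\log_2(n+2)\rceil$.

### A.1 Proof of Theorem 4.1

We use the theorem of Grünbaum (1960): a closed half-space that contains the centroid of a convex body contains at least a fraction $1/e$ of its volume.

**Lemma A.1.** *The planner can maintain a linear order $\sigma$ that agrees with all answers received so far, so that in total only $O(n\log n)$ answers differ from the choice predicted by the current $\sigma$.*

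*Proof.* Consider the polytope of all $u\in[0,1]^X$ such that $u_x\ge u_y$ whenever $x$ has been chosen from a menu containing $y$. Its volume is always at least $1/n!$. Let $\sigma$ rank the alternatives by decreasing centroid coordinate, with ties broken in a fixed way. The centroid is an interior point, so $\sigma$ agrees with all answers.

Suppose that $\sigma$ predicts $z$ and the answer is $y\ne z$. The half-space $u_z\ge u_y$ contains the centroid, and its interior is cut away. The volume therefore falls to at most $1-1/e$ times its previous value. This can happen only $O(\log n!)$ times. ∎

We call these answers *surprises*.

A *routine of cost $C$* is a deterministic procedure $\Pi$ that, on input $x$, asks at most $C$ questions and returns a family $\Pi(x)\subseteq\mathcal M_x$. Let
$$\operatorname{Err}(\Pi)=\{x:\Pi(x)\ne R(x)\}.$$

**Lemma A.2.** *Let $\Pi$ be a routine of cost $C$, where $16\lambda\kappa\le C\le n$, and let $0<\eta\le1$. With $O(\lambda^2n\log^2n/\eta)$ expected questions, not counting surprises, the planner can construct a routine $\Pi'$ of cost $C/2$ such that*
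$$\mathbb E\,|\operatorname{Err}(\Pi')|\le|\operatorname{Err}(\Pi)|+\eta n+2/n.$$

*Proof.* Put
$$d=\left\lfloor\frac{C}{16\lambda\kappa}\right\rfloor,\qquad \ell=(2d+6)\kappa.$$
Then $d\ge1$ and $\lambda\ell\le C/2$.

For each $x$ and each round $r\le\lambda$, draw $\ell$ independent uniform numbers in $[0,1)$, the *seeds* of $x$ for that round. Applied to any nonempty family listed in a fixed order, they select $\ell$ independent uniform members.

**Plans.** A *plan* is a tuple $(A_1,B_1,\ldots,A_\lambda,B_\lambda)$ of lists of alternatives, each of length at most $n/d$. There are at most $(n+1)^{2\lambda n/d}$ plans.

Together with the seeds, a plan defines the following process for all $x$ simultaneously. Start with $F_0(x)=\mathcal M_x$. Round $r$ has three steps.

1. Select $\ell$ menus from $F_{r-1}(x)$ using the seeds of $x$, or none if this family is empty. Let $K_r(x)$ be the set of alternatives other than $x$ that are chosen from these menus. Let $J_r(x)$ be the union of $M\setminus\{x\}$ over the selected menus $M$ from which $x$ is chosen.

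2. Write $A_r=(a_1,a_2,\ldots)$. Form the chain
$$\emptyset\subseteq K_r(a_1)\subseteq K_r(a_1)\cup K_r(a_2)\subseteq\cdots$$
and append $X$ as its last member. Let $U$ be the first member with $|K_r(x)\setminus U|\le d$. Form a second chain in the same way from $B_r$ and the sets $J_r(\cdot)$. Let $V$ be its first member with $|J_r(x)\setminus V|\le d$.

3. Declare $M\in F_{r-1}(x)$ *lost* if $M\setminus\{x\}$ meets $U\cup K_r(x)$. Otherwise declare it *won* if $M\setminus\{x\}\subseteq V\cup J_r(x)$. Let $F_r(x)$ be the family of menus left undeclared.

The plan is *sound* at $x$ if every menu declared won belongs to $R(x)$ and no menu declared lost does. It is *complete* at $x$ if $F_\lambda(x)=\emptyset$. If it is both, the menus declared won form $R(x)$. Once the chains are known, running the process for a single $x$ takes at most $\lambda\ell$ questions.

**Choosing a plan.** Independently of the seeds, put each alternative in a set $S_0$ independently with probability
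$$p=\min\left\{1,\ \frac{(2\lambda n/d+2)\ln(n+1)}{\eta n}\right\}.$$
Compute $\Pi(x)$ for all $x\in S_0$, and set $S=S_0$. For $r=1,\ldots,\lambda$, do the following.

- **(a)** Carry out step 1 of round $r$ for each $x\in S$.
- **(b)** While some $x\in S$ has $\Pi(x)\ne R_\sigma(x)$, ask a menu that belongs to exactly one of these two families. If the answer contradicts $\Pi(x)$, remove $x$ from $S$. Otherwise the answer is a surprise. In both cases update $\sigma$.
- **(c)** Scan $S$ from the $\sigma$-best alternative to the $\sigma$-worst. Append $x$ to $A_r$ if more than $d$ elements of $K_r(x)$ lie outside $\bigcup_{a\in A_r}K_r(a)$. Build $B_r$ in the same way from the sets $J_r(\cdot)$, scanning from worst to best. Then finish round $r$ for each $x\in S$.

Each entry adds more than $d$ new elements to its chain, so the lists form a plan. All entries belong to $S_0$, and the planner knows the chains.

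Define $\Pi'$ as follows. For $x\in S_0$, it returns the stored family $\Pi(x)$. For any other $x$, it runs the plan and returns the menus declared won. Its cost is at most $C/2$.

**Claim A.1.** *The chosen plan is sound at every $x\in S_0\setminus\operatorname{Err}(\Pi)$.*

*Proof.* Such an $x$ is never removed from $S$. Consider round $r$ and the order $\sigma$ at the end of (b). Then $R_\sigma(x)=\Pi(x)=R(x)$.

Just after the first scan has treated $x$, at most $d$ elements of $K_r(x)$ lie outside the union built so far. Hence the set $U$ used for $x$ is contained in that union. The union is made of sets $K_r(a)$ in which $a$ equals $x$ or is $\sigma$-above $x$. Since $\sigma$ agrees with all answers, each $K_r(a)$ lies $\sigma$-above $a$. Thus $U\cup K_r(x)$ lies $\sigma$-above $x$, and no menu declared lost belongs to $R_\sigma(x)$.

By the same argument applied to the second scan, $V\cup J_r(x)$ lies $\sigma$-below $x$. So every menu declared won belongs to $R_\sigma(x)$. ∎

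**Claim A.2.** *With probability at least $1-n^{-2}$, the chosen plan is unsound at no more than $\eta n$ alternatives outside $\operatorname{Err}(\Pi)$.*

*Proof.* If $p=1$, this follows from Claim A.1. Otherwise condition on all the seeds. Each plan then has a fixed set of alternatives outside $\operatorname{Err}(\Pi)$ at which it is unsound. If this set has more than $\eta n$ members, $S_0$ misses it with probability at most $e^{-p\eta n}$. Summing over all plans gives at most $n^{-2}$. By Claim A.1, $S_0$ misses the set belonging to the chosen plan. ∎

**Claim A.3.** *Conditional on $S_0$, the chosen plan is complete at each $x\notin S_0$ with probability at least $1-n^{-3}$.*

*Proof.* Condition also on the seeds of the members of $S_0$. This fixes all the chains and leaves the seeds of $x$ independent.

Fix a round $r$ and a nonempty family $F=F_{r-1}(x)$. The menus declared in this round are determined by the tuple
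$$\bigl(U,\ K_r(x)\setminus U,\ V,\ J_r(x)\setminus V\bigr).$$
Each chain has at most $n+2$ members, and each of the two differences has at most $d$ elements. So there are at most $(n+2)^{2d+2}$ possible tuples.

The realized tuple declares all $\ell$ selected menus. A fixed tuple that leaves more than half of $F$ undeclared does so with probability at most $2^{-\ell}$. Hence $|F_r(x)|\le|F|/2$, except with probability
$$(n+2)^{2d+2}\,2^{-\ell}\le n^{-4}.$$
There are $\lambda\le n$ rounds and $|F_0(x)|<2^\lambda$, which proves the claim. ∎

An alternative outside $\operatorname{Err}(\Pi)$ belongs to $\operatorname{Err}(\Pi')$ only if it lies outside $S_0$ and the plan is unsound or incomplete there. By Claims A.2 and A.3, the expected number of such alternatives is at most $\eta n+n^{-1}+n^{-2}$.

Apart from surprises, each member of $S_0$ accounts for at most $C+\lambda\ell+1\le2C$ questions. Since $d\ge C/(32\lambda\kappa)$, the expected total is at most
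$$2Cpn=O\!\left(\frac{C\lambda n\log n}{d\eta}\right)=O\!\left(\frac{\lambda^2n\log^2n}{\eta}\right).$$
This proves the lemma. ∎

**Proof of the theorem.** Start with the audit, a routine of cost $n$ with no errors. Put $\eta=\varepsilon/(4\log_2n)$. Apply Lemma A.2 with fresh randomness for as long as the cost is at least $16\lambda\kappa$. There are at most $\log_2n$ applications. Then run the final routine on every alternative. Including all surprises, the expected number of questions is $O(\lambda^2n\log^4n/\varepsilon)$.

Let $e$ be the number of wrong records returned. If the lemma is never applied, then $e=0$. Otherwise $n\ge48$, and since $\varepsilon n\ge1$,
$$\mathbb E\,e\le\frac{\varepsilon n}4+\frac{2\log_2n}{n}\le\frac{\varepsilon n}2.$$
Announce a type $\hat t$ whose records agree with as many of the returned families as possible. It disagrees with at most $e$ of them, because $t(P)$ does. Therefore $\Delta(\hat t,t(P))\le2e$. ∎

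### A.2 Proof of Theorem 4.2

**Lemma A.3.** *Given a type $\hat t$ and an integer $k\ge1$, let $\beta=\Delta(\hat t,t(P))$. There is a procedure, which does not use $\beta$, that always stops and asks*
$$O\!\left(\bigl(\lambda kn+\beta\sqrt{\lambda kn}\bigr)\log n\right)$$
*questions in expectation. It returns a partial order $Q$ contained in $\succ_P$. If the width of $P$ is at most $k$, then $Q$ equals $\succ_P$.*

*Proof.* Put
$$\ell=(k+3)\kappa,\qquad p=\min\bigl\{1,\ \kappa\sqrt{\lambda k/n}\bigr\}.$$
Give each type $t$ the weight $(2n)^{-\Delta(\hat t,t)}$. By Observation 2.2, the total weight is at most $2$.

**Working records.** Each $x$ has a *working record* $\widetilde R(x)\subseteq\mathcal M_x$, initially $R_{\hat t}(x)$. A *correction* for $x$ is a menu that has been found to belong to exactly one of $\widetilde R(x)$ and $R(x)$. The steps below specify when corrections are issued.

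At the first correction for $x$, consider the types that agree with all audits made so far. Let $\mu_x$ be the distribution of $R_t(x)$ when $t$ is drawn from these types in proportion to weight. This distribution is never changed afterwards. Then toss a coin.

- With probability $p$, audit $x$ and set $\widetilde R(x)=R(x)$.
- Otherwise, now and after each later correction for $x$, condition $\mu_x$ on all corrections issued for $x$. Let $\widetilde R(x)$ consist of the menus that belong to the record with conditional probability at least $1/2$.

**The procedure.** The order $Q$ is initially empty. Define
$$F(x)=\{M\in\mathcal M_x\setminus\widetilde R(x):\ \text{no member of }M\text{ is above }x\text{ in }Q\}.$$
Each alternative may hold one *sample*, which is discarded whenever that alternative receives a correction. Repeatedly perform the first applicable step, according to a fixed priority order on all instances of the following three steps. Stop when none applies.

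- **Draw.** If $F(x)\ne\emptyset$ and $x$ holds no sample, ask $\ell$ independent uniform menus from $F(x)$. If $x$ is chosen from one of them, issue that menu as a correction for $x$. Otherwise $x$ holds the set $K(x)$ of chosen alternatives as its sample.
- **Publish.** Suppose that $x$ holds a sample and that $K(x)$ has at most $k$ minimal (that is, lowest) elements under $Q$. Place all of $K(x)$ above $x$ in $Q$, take the transitive closure, and release the sample.
- **Resolve.** If a menu belongs to the working records of two different alternatives, ask it. Issue it as a correction for one of the two that was not chosen.

Only Publish changes $Q$, so $Q$ is always contained in $\succ_P$. A held sample is used for nothing except its own Publish step. Each alternative draws on its own independent stream of random numbers.

**Claim A.4.** *The number $\rho$ of corrections is bounded, and $\mathbb E\,\rho\le\beta+2\beta\log_2(2n)/p$. If $p=1$, then $\rho\le\beta$. The expected number of audits is at most $p\beta$.*

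*Proof.* Only the $\beta$ alternatives with a wrong initial record can receive a correction. This gives the bound on audits. It also settles the cases $\beta=0$ and $p=1$.

For an alternative that receives a correction, put $g_x=-\log_2\mu_x(R(x))$. If $x$ is audited, it receives no further correction. If not, each further correction at least halves the $\mu_x$-mass of the records consistent with the corrections. The true record is always consistent, so there are at most $g_x$ further corrections.

An audit of $x$ multiplies the weight of the types that agree with all audits by $2^{-g_x}$. This weight starts at no more than $2$ and never falls below $(2n)^{-\beta}$. For $\beta\ge1$, it follows that
$$\sum_{x\text{ audited}}g_x\le1+\beta\log_2(2n)\le2\beta\log_2(2n).$$
The coin for $x$ is tossed after $g_x$ is determined. Hence the expectation of the left side is $p$ times the expected sum of $g_x$ over all corrected alternatives. The claim follows. ∎

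The corrections for $x$ divide the run into *periods* of $x$. Within a period, $F(x)$ can only shrink. After a sample is published, the menus in it no longer belong to $F(x)$. Together with Claim A.4, this shows that the procedure stops within a bounded number of steps.

**Claim A.5.** *The expected number of Draw steps is at most $2(\lambda+1)(n+\mathbb E\,\rho)$.*

*Proof.* Consider a draw for $x$ from the family $F=F(x)$. Call it *wasted* if its sample is published and $|F(x)|>|F|/2$ immediately afterwards.

Condition on the history before the draw and on all randomness other than that of this draw. Imagine the continuation in which $x$ holds a sample but never publishes it, up to the next correction for $x$. This continuation does not depend on the menus drawn. If the actual sample is published, the actual run coincides with the imagined one until that moment.

In the imagined run, $Q$ takes at most $n^2$ values. For each value, consider the sets consisting of at most $k$ alternatives together with everything above them. In all there are at most $(n+2)^{k+2}$ such sets, and they do not depend on the menus drawn.

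At publication, one of these sets contains $K(x)$ and is placed above $x$. It meets all $\ell$ menus drawn. If the draw is wasted, it also misses more than half of the menus in $F$. The probability that one of the sets has both properties is at most
$$(n+2)^{k+2}\,2^{-\ell}\le1/2.$$
Thus each draw is wasted with conditional probability at most $1/2$. The expected number of draws is therefore at most twice the expected number that are not wasted.

In one period of $x$, at most $\lambda$ draws halve $F(x)$, and at most one draw is never published. There are $n+\rho$ periods in all. ∎

**Claim A.6.** *If the width of $P$ is at most $k$, then $Q$ equals $\succ_P$ when the procedure stops.*

*Proof.* Call $y$ *finished* if every $z\succ_Py$ is above $y$ in $Q$. Suppose that some alternative is unfinished, and let $x$ be the $P$-best one.

Let $y$ be $x$ or any alternative that is $P$-better than $x$. If $y$ held a sample, all members of $K(y)$ would be finished. Then $Q$ and $\succ_P$ would agree on $K(y)$, which would have at most $k$ minimal elements, and Publish would apply. So $y$ holds no sample. Since Draw does not apply, $F(y)=\emptyset$.

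There is a menu $M\in\mathcal M_x$ whose choice $z\ne x$ is not above $x$ in $Q$. Otherwise $x$ would be finished, because all such choices are finished.

No member $y$ of $M$ is above $x$ in $Q$. Indeed, such a $y$ would be finished, and either $z=y$ or $z\succ_Py$. In both cases $z$ would be above $x$ in $Q$. Since $F(x)=\emptyset$, it follows that $M\in\widetilde R(x)$.

Likewise, no member of $M$ is above $z$ in $Q$, because $z$ is the best member. Since $F(z)=\emptyset$, it follows that $M\in\widetilde R(z)$. Hence Resolve applies, a contradiction. ∎

It remains to count questions. A draw uses $\ell$ questions, a Resolve step uses one and produces a correction, and an audit uses fewer than $n$. By Claims A.4 and A.5, the expected total is
$$O\bigl(\lambda k\kappa\,(n+\mathbb E\,\rho)+p\beta n\bigr).$$
If $p<1$, the terms $\lambda k\kappa\cdot\beta\kappa/p$ and $p\beta n$ both equal $\beta\kappa\sqrt{\lambda kn}$. If $p=1$, then $\rho\le n$ and $n\le\kappa\sqrt{\lambda kn}$. In both cases we obtain the stated bound. ∎

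**Proof of the theorem.** For $j=1,2,4,\ldots$, put
$$\varepsilon_j=\lambda^{3/4}(jn)^{-1/4}.$$
If $\varepsilon_j\le1$, obtain $\hat t$ from Theorem 4.1 with accuracy $\varepsilon_j$. This is allowed because $\varepsilon_j\ge1/n$ for $j\le2n$. If $\varepsilon_j>1$, let $\hat t$ be any type. In both cases $\mathbb E\,\Delta(\hat t,t(P))\le\varepsilon_jn$.

Apply Lemma A.3 with parameter $j$. If every menu of $\mathcal M$ has a member that is $Q$-above all its other members, announce the type that makes these choices. This type is $t(P)$, since $Q$ is contained in $\succ_P$. Otherwise proceed to $2j$.

The experiment is exact, and it stops no later than the first $j\ge k$. We have
$$\frac{\lambda^2n}{\varepsilon_j}=\varepsilon_jn\sqrt{\lambda jn}=\lambda^{5/4}j^{1/4}n^{5/4}.$$
Stage $j$ therefore uses $O(\lambda jn\log n+\lambda^{5/4}j^{1/4}n^{5/4}\log^4n)$ expected questions. Summing over the powers of two below $2k$ proves the theorem. ∎

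### A.3 Proof of Proposition 4.1

*Part 1.* Put $h=\lfloor1/(16\varepsilon)\rfloor\ge2$. Take
$$N=\lfloor n/(2h)\rfloor\ge n/(4h)\ge4\varepsilon n$$
disjoint copies of Example 3.1. Any remaining alternatives belong to no menu. Draw the reversed pair of each copy uniformly and independently.

Call a copy *solved* if the announced type is correct on all of its menus. Each unsolved copy adds at least one to the distance.

Fix the planner's coins and all copies but one. Until the reversed pair of that copy is asked, the run coincides with the run in which that copy has no reversed pair. So the probability of solving it with at most $h^2/4$ questions in it is at most
$$\frac{h^2/4+1}{h^2}\le\frac12.$$
Let $q$ be the expected total number of questions. Applying Markov's inequality to each copy and summing gives
$$\varepsilon n\ge N/2-4q/h^2.$$
Hence $q\ge Nh^2/16=\Omega(n/\varepsilon)$, and some preference in the support attains this bound.

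*Part 2.* Split $X$ into successive layers of size $k$, allowing the last layer to be smaller. Let the menus be all pairs drawn from two consecutive layers. There are $k(n-k)\ge kn/2$ of them. A preference that ranks the layers in order has width $k$.

Suppose that a menu $\{x,y\}$ is not asked, with $x$ in the earlier layer. Move $x$ to the bottom of its layer and $y$ to the top of its layer, and then interchange them. The resulting preference changes this answer and no other. It produces the same run but has a different type, which contradicts exactness. ∎

## References

Azrieli, Y., C. P. Chambers and P. J. Healy (2021). Constrained preference elicitation. *Theoretical Economics* 16, 507–538.

Behnezhad, S. and S. Ferrante (2026). Generalized sorting via four-cycles. arXiv:2611.06745.

Clarkson, K. L. (1995). Las Vegas algorithms for linear and integer programming when the dimension is small. *Journal of the ACM* 42, 488–499.

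Daliri, M. and L. Mackey (2026). Optimal generalized sorting. arXiv:2612.06291.

Grünbaum, B. (1960). Partitions of mass-distributions and of convex bodies by hyperplanes. *Pacific Journal of Mathematics* 10, 1257–1261.

Healy, P. J. and G. Leo (2026). As cited in Kumar (2026); circulated earlier as "Minimal experiments".

Huang, Z., S. Kannan and S. Khanna (2011). Algorithms for the generalized sorting problem. *Proceedings of FOCS*, 738–747.

Jiang, S. H.-C., W. Wang, Y. Zhang and Y. Zhang (2023). Algorithms for the generalized poset sorting problem. arXiv:2304.01623.

Johnson, C., A. Baillon, H. Bleichrodt, Z. Li, D. van Dolder and P. P. Wakker (2021). Prince: An improved method for measuring incentivized preferences. *Journal of Risk and Uncertainty* 62, 1–28.

Kahn, J. and N. Linial (1991). Balancing extensions via Brunn–Minkowski. *Combinatorica* 11, 363–368.

Kumar, U. (2026). Identifiable preference types and optimal menu-choice experiments. arXiv:2610.10207.

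Kuszmaul, W. and S. Narayanan (2021). Stochastic and worst-case generalized sorting revisited. arXiv:2111.07222.

Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. *Machine Learning* 2, 285–318.

Littlestone, N. and M. Warmuth (1986). Relating data compression and learnability. Manuscript.

Lu, P., X. Ren, E. Sun and Y. Zhang (2021). Generalized sorting with predictions. *Proceedings of SOSA*; arXiv:2011.00172.
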